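\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\ve}{\varepsilon}
\newcommand{\bg}{\bar\gamma}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{center}
{\Large\bf Gradient Flow Equation with Four and Eight Supercharges and Its Finiteness to All Orders}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct a gradient flow for the $\cN=2$ vector multiplet in the Wess-Zumino gauge which commutes with all eight supercharges. The same formula contains the known $\cN=1$ flow. For both flows we show that the correlation functions are finite to all orders of perturbation theory. The gauge invariant ones obey the classical supersymmetry Ward identities, contain no new renormalization constant, and have no anomalous dimension. Supersymmetric matter may be present at zero flow time, and no supersymmetric regularization is assumed. We also show that no local extension of the Yang-Mills flow to the physical fields of the $\cN=4$ theory commutes with sixteen supercharges.
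\end{abstract}

\section{Introduction}

The gradient flow \cite{L10} has become a standard way to define composite operators in gauge theory. Its usefulness rests on the theorem of L\"uscher and Weisz \cite{LW,HMS}: once the gauge theory is renormalized, the flowed gauge field has finite correlation functions to all orders. Flowed fermions are less convenient, because they need a wave function renormalization of their own \cite{L13}. In super Yang-Mills theory one may hope that a supersymmetric flow transfers the property of the gauge field to its partners.

Kikuchi and Onogi \cite{KO} obtained such a flow for $\cN=1$ from an invariant metric on superfields, and found a version which stays in the Wess-Zumino (WZ) gauge. A related equation had appeared in stochastic quantization \cite{Nak}. They left open whether physical quantities need further renormalization. Kadoh and Ukita \cite{KU} gave the gauge covariant component form and showed that it commutes with supersymmetry up to a gauge transformation. The construction was extended to $\cN=1$ supersymmetric QCD in Ref.~\cite{KMU}. For these gauge theories finiteness has been checked for two-point functions at one loop \cite{KUtalk,KMSU}. An all-order proof exists for the Wess-Zumino model \cite{KKU}, where it relies on the nonrenormalization theorem, and for the two-dimensional $O(N)$ model \cite{MS}. Flows with extended supersymmetry were raised as a problem in Refs.~\cite{KU,KMU}; the existing application to the $\cN=2$ theory uses a flow which breaks supersymmetry \cite{KS}.

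In this paper we answer the renormalization question to all orders, and we do so for $\cN=2$ as well as for $\cN=1$. We first construct the flow with eight supercharges (Theorem~\ref{th1}). We then prove the supersymmetric version of the L\"uscher-Weisz theorem (Theorem~\ref{th2}). The main step is to show that the boundary terms which the flow can generate have no BRS cohomology in ghost numbers zero and one. This excludes both a new renormalization constant and an anomaly. Finally we show that the construction cannot be extended to sixteen supercharges on the physical fields (Theorem~\ref{th3}).

Theorems~\ref{th1} and \ref{th3} are exact algebraic statements. Theorem~\ref{th2} is a statement of renormalized perturbation theory. It uses the locality of counterterms, the quantum action principle, and the known renormalizability of the theory at zero flow time. These inputs are stated in Secs.~\ref{s:st} and \ref{s:loc}.

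The paper proceeds as follows. Sec.~\ref{s:rev} recalls the known flows. In Sec.~\ref{s:flow} we derive the new flow and its symmetries. Sec.~\ref{s:fin} contains the proof of finiteness, and Sec.~\ref{s:nogo} treats sixteen supercharges. We summarize in Sec.~\ref{s:sum}. The appendices contain the spinor algebra and an independent one-loop check.

\section{Gradient Flow Equation for Yang-Mills and $\cN=1$ Theories}\label{s:rev}

The gauge group $G$ is compact and simple. Its Lie algebra has an invariant inner product $(\cdot,\cdot)$. We write $D_\mu=\partial_\mu+[A_\mu,\cdot\,]$, and use the same letter for a field and its flowed version. The Yang-Mills flow is
\begin{equation}
\partial_tA_\mu=D_\nu F_{\nu\mu}+D_\mu\partial_\nu A_\nu ,
\end{equation}
where the last term is a gauge transformation. According to the L\"uscher-Weisz theorem, gauge invariant correlation functions at $t>0$ depend only on the renormalized coupling. They therefore satisfy a renormalization group equation without anomalous dimension. If a fermion is flowed with the covariant Laplacian, its normalization is a free constant and does have an anomalous dimension \cite{L13}.

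The generalized flow of Ref.~\cite{KO} is
\begin{equation}
\partial_t\phi^i=-g^{ij}(\phi)\,\frac{\delta S}{\delta\phi^j},\label{gen}
\end{equation}
with a symmetric kernel $g^{ij}$ chosen so that the symmetries are respected. For the $\cN=1$ vector multiplet in the WZ gauge, the flow of the gauge field acquires a gaugino current, and the auxiliary field enters the flow of the gaugino \cite{KO,KU}.

\section{Gradient Flow Equation with Four and Eight Supercharges}\label{s:flow}

\subsection{Off-Shell Vector Multiplet}

We treat $\cN=1$ and $\cN=2$ together, as the reductions to four Euclidean dimensions of the theories in $d=4$ and $d=6$. The fields are $A_M$ $(M=1,\dots,d)$, a spinor $\lambda$ with $2d-4$ components, and auxiliary fields $H_a$ $(a=1,\dots,d-3)$. They depend only on $x_\mu$, $\mu=1,\dots,4$, so $A_5$ and $A_6$ are the scalars of the $\cN=2$ multiplet. No reality condition is needed in perturbation theory.

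The matrices $\gamma_M$, $\bg_M$ and the R-symmetry generators $I_a$ are described in Appendix~\ref{a:not}. Brackets are graded, so the bracket of two fermions is symmetric. We set
\begin{gather}
\psi=\gamma_MD_M\lambda,\qquad \bF=\tfrac12F_{MN}\gamma_{MN},\qquad \bH=H_aI_a,\nonumber\\
E_M=D_NF_{NM}+\tfrac12(\gamma_M)_{\alpha\beta}[\lambda^\alpha,\lambda^\beta].
\end{gather}
The action is
\begin{equation}
S_{\rm SYM}=\frac1{g^2}\int d^4x\,\Big\{\tfrac14(F_{MN},F_{MN})+\tfrac12(\lambda,\psi)-\tfrac12(H_a,H_a)\Big\}.
\end{equation}
For a constant commuting spinor $\ve$, supersymmetry is the odd derivation
\begin{equation}
QA_M=\ve\gamma_M\lambda,\qquad Q\lambda=(\bH-\bF)\ve,\qquad QH_a=(I_a\ve)\cdot\psi .\label{Q}
\end{equation}
This is the standard off-shell multiplet, in a notation close to that of Ref.~\cite{Ber}. We abbreviate
\begin{equation}
k_M=\ve\gamma_M\ve,\qquad a_M=\ve\gamma_M\lambda,\qquad \omega=\ve\cdot\psi=D_Ma_M .
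\end{equation}
The Bianchi identity and Eq.~\eqref{cyc} give
\begin{align}
Q\psi&=-\gamma_M\ve\,E_M+\gamma_MI_a\ve\,D_MH_a,\label{Qpsi}\\
Q^2\lambda&=k_MD_M\lambda+\ve\,\omega-\tfrac12k_M\bg_M\psi+I_a\ve\,QH_a .\label{Q2l}
\end{align}
The last three terms of Eq.~\eqref{Q2l} cancel by Eq.~\eqref{fierz}. Using also Eq.~\eqref{orth}, we find that $Q^2=T$ is the covariant translation,
\begin{equation}
TA_M=k_NF_{NM},\qquad T\lambda=k_MD_M\lambda,\qquad TH_a=k_MD_MH_a .
\end{equation}
A gauge transformation with an even or odd parameter $\vartheta$ is the derivation $G_\vartheta A_M=D_M\vartheta$, $G_\vartheta\lambda=-[\vartheta,\lambda]$, $G_\vartheta H_a=-[\vartheta,H_a]$. If $\vartheta$ is odd and depends on the fields, then $\{Q,G_\vartheta\}=G_{Q\vartheta}$.

\subsection{Derivation of Gradient Flow Equation}

We write the flow as $\partial_t\phi=X\phi$, where $X$ is an even derivation.

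\begin{theorem}\label{th1}
For $d=4$ and $d=6$, the flow
\begin{align}
\partial_tA_M&=E_M,\label{fA}\\
\partial_t\lambda&=\bg_MD_M\psi-[H_a,I_a\lambda]=D_MD_M\lambda+[\bF-\bH,\lambda],\label{fl}\\
\partial_tH_a&=D_MD_MH_a-\epsilon_{abc}[H_b,H_c]+[(I_a\lambda)^\alpha,\psi_\alpha]\label{fH}
\end{align}
satisfies $[X,Q]=G_\omega$ off shell for every $\ve$.
\end{theorem}

For $d=4$ the term with $\epsilon_{abc}$ is absent, and we recover the flow of Refs.~\cite{KO,KU} in the covariant form of Ref.~\cite{KU}. The case $d=6$ is new.

We prove the theorem for each field in turn. The two parts of $E_M$ vary as
\begin{align}
Q(D_NF_{NM})&=D_ND_Na_M-D_M\omega-2[F_{NM},a_N],\label{QDF}\\
(\gamma_M)_{\alpha\beta}[Q\lambda^\alpha,\lambda^\beta]&=\ve\gamma_M[\bF-\bH,\lambda]+2[F_{NM},a_N].
\end{align}
Their sum is $QE_M=\ve\gamma_MX\lambda-D_M\omega$. This is the assertion for $A_M$.

For the gaugino we have $XQ\lambda=-\gamma_{MN}\ve\,D_ME_N+I_a\ve\,XH_a$. On the other hand, Eq.~\eqref{Qpsi} gives
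\begin{align}
QX\lambda={}&-\gamma_{MN}\ve\,D_ME_N-\ve\,D_ME_M+\big(D_MD_MH_a+[\bF,H_a]\big)I_a\ve\nonumber\\
&+\bg_M[a_M,\psi]-[QH_a,I_a\lambda]+[H_a,\bF]I_a\ve-\epsilon_{abc}[H_b,H_c]I_a\ve .
\end{align}
Here $D_ME_M=[\lambda^\alpha,\psi_\alpha]$. Eq.~\eqref{fierz} with $u=\ve$ and $v=\lambda$ reads
\begin{equation}
\bg_M[a_M,\psi]=\ve\,[\lambda^\alpha,\psi_\alpha]+I_a\ve\,[(I_a\lambda)^\alpha,\psi_\alpha]+[\omega,\lambda]+[QH_a,I_a\lambda].
\end{equation}
Hence $QX\lambda=XQ\lambda+[\omega,\lambda]$, as required.

It remains to treat $H_a$. The derivation $R=[X,Q]-G_\omega$ vanishes on $A_M$ and $\lambda$, and it satisfies $\{Q,R\}=[X,T]-G_{Q\omega}$. Gauge covariance of $X$ gives $[X,T]\lambda=[k_ME_M,\lambda]$, and Eq.~\eqref{Qpsi} gives $Q\omega=-k_ME_M$. Therefore
\begin{equation}
0=\{Q,R\}\lambda=(RH_a)\,I_a\ve .
\end{equation}
The spinors $I_a\ve$ are linearly independent for generic $\ve$ by Eq.~\eqref{orth}, so $RH_a=0$. This proves Theorem~\ref{th1}.

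The flow is of the gradient type \eqref{gen}. The derivatives of $g^2S_{\rm SYM}$ with respect to $(A_M,\lambda,H_a)$ are $(p_M,\pi,h_a)=(-E_M,\psi,-H_a)$, and
\begin{gather}
XA_M=-p_M,\qquad X\lambda=\bg_MD_M\pi+[h_a,I_a\lambda],\nonumber\\
XH_a=-D_MD_Mh_a+\epsilon_{abc}[H_b,h_c]+[(I_a\lambda)^\alpha,\pi_\alpha].
\end{gather}
Partial integration and invariance of the inner product show that this linear operator on $(p,\pi,h)$ is symmetric. We note that $XS_{\rm SYM}$ is a supersymmetric higher derivative action. In six dimensions such an action, with its term cubic in $H_a$, is known from Ref.~\cite{ISZ}.

\subsection{BRS Symmetry of Gradient Flow Equation}

Following Refs.~\cite{White,MPW}, we combine $Q$ with the gauge BRS transformation:
\begin{equation}
s=Q+G_c\quad\text{on }A_M,\lambda,H_a,\qquad sc=-\tfrac12[c,c]+k_MA_M .\label{s}
\end{equation}
Then $s^2=k_\mu\partial_\mu$. If we set $Xc=-\omega$, Theorem~\ref{th1} says that $[X,s]=0$ on $A_M$, $\lambda$ and $H_a$. On the ghost, both $Xsc$ and $sXc$ equal $[c,\omega]+k_ME_M$.

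To damp the gauge modes, let $\iota$ be the odd derivation with $\iota c=\partial_\mu A_\mu$ which annihilates the other fields. We put $\hat X=X+\{s,\iota\}$. Since $\iota$ commutes with translations,
\begin{equation}
[\hat X,s]=0 .\label{comm}
\end{equation}
The new term adds $G_{\partial_\mu A_\mu}$ to Eqs.~\eqref{fA}--\eqref{fH}, and so it does not affect gauge invariant quantities. The ghost flow becomes
\begin{equation}
\partial_tc=D_\mu\partial_\mu c-[A_M,\ve\gamma_M\lambda],
\end{equation}
which extends that of Ref.~\cite{LW}. The linear part of $\hat X$ is $\partial_\mu\partial_\mu$ on every field. From now on the flow is generated by $\hat X$ and solved by iteration. By Eq.~\eqref{comm}, applying $s$ to the initial values induces the same transformation \eqref{s} on the fields at any flow time.

\section{Finiteness of Flowed Correlation Functions}\label{s:fin}

The theory at $t=0$, which we call the boundary theory, may be either of the following:
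\begin{itemize}
\item a massless $\cN=1$ gauge theory with chiral multiplets in an anomaly free representation and a cubic superpotential;
\item a massless $\cN=2$ gauge theory with hypermultiplets.
\end{itemize}
The matter may be absent. It is not flowed, and it does not enter the flow of the vector multiplet, just as quarks do not enter the flow of the gluon in QCD. We denote the renormalized couplings by $g_l$ and the renormalization scale by $\mu$.

\begin{theorem}\label{th2}
The initial values of the flow can be expressed locally in terms of the renormalized boundary fields, as in Eq.~\eqref{init} below, so that the Slavnov-Taylor identity holds and the following statements are true to all orders.
\begin{enumerate}
\item[(i)] All correlation functions of local polynomials $O_r$ in the flowed fields at positive flow times are finite, also at coincident points.
\item[(ii)] If the $O_r$ are gauge invariant, then $\langle Q(O_1\cdots O_m)\rangle=0$, with $Q$ given by the classical formula \eqref{Q}.
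\item[(iii)] These gauge invariant correlation functions are the same for all initial values compatible with the Slavnov-Taylor identity. With the beta functions of the boundary theory, they obey
\begin{equation}
\Big(\mu\frac{\partial}{\partial\mu}+\beta_l\frac{\partial}{\partial g_l}\Big)\langle O_1\cdots O_m\rangle=0 .\label{RG}
\end{equation}
\end{enumerate}
\end{theorem}

Statement (iii) says, without reference to a regularization, that the flowed gaugino, scalars and auxiliary fields have no wave function renormalization.

\subsection{Slavnov-Taylor Identity}\label{s:st}

Let $\phi^i=(c,A_M,\lambda,H_a)$ be the boundary values of the vector multiplet. The boundary theory also contains the matter fields, the antighost $\bar c$ and the multiplier $b$, with $s\bar c=b$ and $sb=k_\mu\partial_\mu\bar c$. We eliminate the auxiliary fields of the matter but keep $H_a$. Every field except $\bar c$ and $b$ has an antifield, marked by a star, which is the source of its $s$ variation. Let $\Sigma_0$ be the gauge fixed classical action with antifields. Because Eq.~\eqref{s} closes off shell, $\Sigma_0$ is linear in the $\phi^*_i$.

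We assign the dimensions
\begin{equation}
[\ve]=\tfrac12,\quad[c]=[\bar c]=[A_M]=1,\quad[\lambda]=\tfrac32,\quad[H_a]=[b]=2 .
\end{equation}
Matter fields have their canonical dimensions, and the antifield of a field of dimension $\delta$ has dimension $3-\delta$. The ghost number is $1$ for $c$ and $\ve$, and $-1$ for $\bar c$. The antifield of a field of ghost number $q$ has ghost number $-1-q$. Thus $s$ raises both the dimension and the ghost number by one.

The Slavnov-Taylor (ST) operator is
\begin{equation}
\cS(\Gamma)=\tfrac12(\Gamma,\Gamma)_{\rm BV}+s_{\rm lin}\Gamma-\Delta_{\rm cl}.
\end{equation}
The first term is the antibracket, and $s_{\rm lin}$ is the action of $s$ on the variables without antifields. The term $\Delta_{\rm cl}$ is the sum of $\pm\int\varphi^*k_\mu\partial_\mu\varphi$ over all fields $\varphi$ with antifields. It is linear in the quantum fields and is fixed by $\cS(\Sigma_0)=0$. We write $\cS_\Gamma$ for the linearization at $\Gamma$, and $\cB_0=\cS_{\Sigma_0}$. On translation invariant functionals $\cS_\Gamma\cS(\Gamma)=0$, and $\cS_\Gamma^2=0$ if $\cS(\Gamma)=0$.

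We use the following result on the boundary theory, obtained for $\cN=1$ in Refs.~\cite{White,MPW} and for $\cN=2$ in Ref.~\cite{Mag}. (The translation and R ghosts of those papers are set to zero. They also eliminate $H_a$, which does not change the local BRS cohomology \cite{BBH}.)

\medskip\noindent{\bf (B)} {\it The renormalized vertex functional $\Gamma_0$ can be defined so that $\cS(\Gamma_0)=0$. Each invariant counterterm is a change of the couplings plus a $\cB_0$-exact term. Consequently
\begin{equation}
(\mu\partial_\mu+\beta_l\partial_{g_l})\Gamma_0=\cS_{\Gamma_0}(\Xi_0\cdot\Gamma_0),\label{RG0}
\end{equation}
where $\Xi_0\cdot\Gamma_0$ is the insertion of a local functional of ghost number $-1$.}
\medskip

To include the flow, we give each operator $O_r(t_r,x)$, $t_r>0$, a pair of sources with $s\eta_r=j_r$ and $sj_r=k_\mu\partial_\mu\eta_r$. We define
\begin{equation}
\cJ=s\sum_r\int d^4x\,\eta_rO_r=\sum_r\int d^4x\,(j_rO_r\pm\eta_r\,sO_r).
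\end{equation}
Through the flow, $\cJ$ is a functional of the $\phi^i$. It is $s$-invariant by Eq.~\eqref{comm}. Hence $\Sigma=\Sigma_0+\cJ$ satisfies $\cS(\Sigma)=0$, where $s_{\rm lin}$ now acts also on $\eta_r$ and $j_r$. Let $\Gamma$ be the corresponding vertex functional, one-particle irreducible with respect to the boundary propagators. It reduces to $\Gamma_0$ at $j=\eta=0$.

An important role is played by
\begin{equation}
\ell_i=\frac{\delta\cJ}{\delta\phi^i}=(\ell_c,\ell_M,\ell_\lambda,\ell_a).
\end{equation}
This is the boundary value of the Lagrange multiplier in the five-dimensional formulation of Ref.~\cite{LW}. We give it the dimension $4-[\phi^i]$ and the ghost number opposite to that of $\phi^i$. Sources linear in the flowed fields give $\ell=e^{t\partial^2}j+O(\phi)$. We may therefore treat the $\ell_i$ as independent variables in local expressions.

The operator $\cB=\cS_\Sigma$ agrees with $\cB_0$ on the boundary variables, except that $\cB\phi_i^*=\cB_0\phi_i^*+\ell_i$. Differentiating $s\cJ=0$ gives $\cB\ell_i=\pm\frac{\delta}{\delta\phi^i}\int(s\phi^j)\ell_j$, where the derivative is taken at fixed $\ell$. In particular,
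\begin{align}
\cB\ell_a&=-[c,\ell_a]\pm(I_a\ve)\cdot\ell_\lambda,\nonumber\\
\cB\ell_\lambda&=-[c,\ell_\lambda]\pm\gamma_M\ve\,\ell_M\pm\gamma_MI_a\ve\,D_M\ell_a .\label{Bl}
\end{align}
The signs $\pm$ will not matter.

\subsection{Locality of Divergences and Breaking Terms}\label{s:loc}

Let $\cC^n$ be the space of integrated local polynomials in $\ve$, the boundary fields, the antifields and the $\ell_i$, which have ghost number $n$ and dimension $4+n$ and are invariant under rotations and global $G$ transformations. Let $\cI^n\subset\cC^n$ consist of those which vanish at $\ell=0$. Then $\cB$ maps $\cI^n$ to $\cI^{n+1}$.

We rely on two general theorems of renormalization theory \cite{BM,PS}. First, a divergence is local once the subdivergences are subtracted. Second, by the quantum action principle, the breaking of a Ward identity and the response to a change of parameters are local insertions. We apply them to the local theory on the half space $t\ge0$, as is done for counterterms in Refs.~\cite{Sym,LW,HMS}, and we do not reprove them. What we must determine is where the local terms are supported and what they contain. For definiteness we use dimensional regularization \cite{BM}, with nonexceptional external momenta.

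The flowed fields are sums of trees made of flow lines $e^{-(t-t')p^2}$, $t>t'$. Exactly one flow line leaves each flow vertex towards later times. A loop cannot consist of flow lines alone, since its earliest vertex would need two outgoing lines. Every loop therefore contains a propagator. A propagator between flow times $t$ and $t'$ carries the factor $e^{-(t+t')p^2}$, so its Schwinger parameter is at least $t+t'$. The Schwinger parameter of a flow line is $t-t'$.

An ultraviolet singularity comes from a connected subgraph with a loop in which all Schwinger parameters tend to zero. By the preceding paragraph, all flow times in this subgraph then tend to zero. Thus the singularity lies on the boundary, and it never involves a vertex $O_r$.

Under $x\to\rho x$, $t\to\rho^2t$, all vertices are marginal if an outgoing flow line of $\phi^i$ is given the dimension $4-[\phi^i]$. The degree of divergence is therefore $4$ minus the total dimension of the external legs and of the factors $\ve$. The counterterm is a Taylor polynomial in these legs at $t=0$. When the divergence is an overall one, the legs end on trees. The trees on incoming legs sum to the classical flowed field, which equals $\phi^i$ at $t=0$. Those on outgoing legs sum to the derivative of $\cJ$ with respect to that field, which equals $\ell_i$ at $t=0$. Derivatives with respect to $t$ are removed by the flow equation and its adjoint.

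The regularization violates the ST identity through evanescent vertices, which occur on the boundary, in the bulk and in $\cJ$. They carry one additional unit of dimension and of ghost number. They survive the removal of the regularization only through poles, that is, through the subgraphs just described. We arrive at the following statement.

\medskip\noindent{\bf (L)} {\it If $\Gamma$ is finite and $\cS(\Gamma)=0$ below order $\hbar^p$, then the divergence of $\Gamma$ at order $\hbar^p$ lies in $\cC^0$. After its subtraction, $\cS(\Gamma)$ at that order lies in $\cC^1$. The lowest order term of a renormalized local insertion of ghost number $n$ and dimension $4+n$ lies in $\cC^n$.}
\medskip

As usual, poles multiplying evanescent structures are subtracted together with the others. By dimension counting, an element of $\cI^0$ has the form
\begin{equation}
\int d^4x\,\Big\{Y^i\ell_i+\tfrac12\sigma_{ab}(\ell_a,\ell_b)\Big\},\label{ct}
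\end{equation}
where $Y^i$ is a local polynomial of the same dimension as $\phi^i$. We implement this counterterm by starting the flow from
\begin{equation}
\phi^i(t=0)=\phi^i+Y^i+\nu^i .\label{init}
\end{equation}
Here $\nu$ has components only along $H_a$, and is a formal Gaussian variable with covariance $-\sigma_{ab}\delta^4(x-y)$. It changes the contact term in the propagator of the auxiliary field. A change of $Y$ and $\sigma$ at order $\hbar^p$ changes $\Gamma$ at that order by Eq.~\eqref{ct}. Already in Yang-Mills theory $Y$ is nonzero, because the flow starts from the bare field rather than the renormalized one.

\subsection{Cohomology of Boundary Terms}

\begin{lemma}\label{lem}
Let $n=0$ or $1$. If $Z\in\cI^n$ and $\cB Z=0$, then $Z=\cB\Xi$ with $\Xi\in\cI^{n-1}$.
\end{lemma}

The proof uses the following sequence of free modules over $P=\mathbb{C}[\ve]$, in which $\bS$ is the spinor space:
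\begin{equation}
0\longrightarrow P^{d-3}\xrightarrow{\ h\,\mapsto\,h_aI_a\ve\ }\bS\otimes P\xrightarrow{\ u\,\mapsto\,\ve\gamma_Mu\ }P^{d}\xrightarrow{\ y\,\mapsto\,k_My_M\ }P .\label{seq}
\end{equation}
It is exact, as shown in Appendix~\ref{a:seq}. It remains exact when the coefficients are polynomials in the fields. Since the maps are homogeneous and covariant, preimages can be chosen homogeneous and covariant under rotations and $G$.

Every $\ell_i$ has dimension at least two. Hence $Z=Z_1+Z_2$, with $Z_1$ linear and $Z_2$ quadratic in $\ell$.

\paragraph{Terms linear in $\ell$.}
Write $Z_1=\int Y^i\ell_i$, and regard $Y$ as the derivation with $Y\phi^i=Y^i$. Since $Z_1=Y\cJ$ and $s\cJ=0$, the part of $\cB Z_1$ linear in $\ell$ is $\int(\cB_1Y)^i\ell_i$, where
\begin{equation}
(\cB_1Y)^i=\cB_0Y^i-(-1)^nY(s\phi^i).\label{B1}
\end{equation}
So $\cB_1Y=0$. We show that $Y=\cB_1W$ by removing its components in the order $c,A,\lambda,H$.

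The component $Y^c$ has dimension and ghost number $n+1$. A variable of negative ghost number has dimension at least one, and no variable has a ghost number larger than twice its dimension. Therefore $Y^c$ contains no variable of negative ghost number.

For $n=0$ this leaves $Y^c=zc$. At $\ve=0$, Eq.~\eqref{B1} gives $(\cB_1Y)^c=\frac z2[c,c]$. Hence $z=0$.

For $n=1$ the general form is
\begin{equation}
Y^c=z[c,c]+q_\mu(\ve)A_\mu+\sum_\varphi q_\varphi(\ve)\,\varphi ,
\end{equation}
where the $q$'s are quadratic and $\varphi$ runs over the adjoint scalars, including those of the matter. For $d=4$ there is no rotation invariant quadratic form in the commuting spinor $\ve$. For $d=6$ the only ones are $k_5$ and $k_6$. Next consider the terms in $(\cB_1Y)^c$ which contain $\partial_\mu c$ and no other field. They are $q_\mu\partial_\mu c$ and terms from $k_MY^{A}_M$. So $q_\mu$ is also a linear combination of the $k_M$, and $Y^c=z[c,c]+k_MU_M$ for some $U_M$ of dimension one. On the other hand, a derivation $W$ of ghost number zero with $W^c=z'c$ has
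\begin{equation}
(\cB_1W)^c=\tfrac12z'[c,c]+k_M\big(z'A_M-W^A_M\big).
\end{equation}
By subtracting a suitable $\cB_1W$ we can thus set $Y^c=0$.

For a derivation of any ghost number, Eqs.~\eqref{Q}, \eqref{s} and \eqref{B1} give
\begin{align}
Y^c=0&\ \Longrightarrow\ (\cB_1Y)^c=\pm k_MY^A_M,\label{i1}\\
Y^c=Y^A=0&\ \Longrightarrow\ (\cB_1Y)^A_M=\pm\ve\gamma_MY^\lambda,\label{i2}\\
Y^c=Y^A=Y^\lambda=0&\ \Longrightarrow\ (\cB_1Y)^\lambda=\pm Y^H_aI_a\ve .\label{i3}
\end{align}
These are the three maps of the sequence \eqref{seq}. By Eq.~\eqref{i1} and exactness, $Y^A_M=\ve\gamma_MW^\lambda$ for some $W^\lambda$. By Eq.~\eqref{i2} applied to $W$, we can remove $Y^A$ without changing $Y^c$. Then Eq.~\eqref{i2} and exactness give $Y^\lambda=W^H_aI_a\ve$, which we remove by Eq.~\eqref{i3}. Finally, Eq.~\eqref{i3} gives $Y^H=0$. After subtracting $\cB\int W^i\ell_i$ from $Z$, we may therefore assume $Z=Z_2$.

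\paragraph{Terms quadratic in $\ell$.}
For $n=0$ we have $Z_2=\frac12\int m_{ab}(\ell_a,\ell_b)$ with $m$ symmetric. By Eq.~\eqref{Bl},
\begin{equation}
\cB Z_2=\pm\int m_{ab}\big(\ell_a,(I_b\ve)\cdot\ell_\lambda\big).\label{quad}
\end{equation}
This vanishes only for $m=0$.

For $n=1$ the dimension and the ghost number allow only
\begin{equation}
Z_2=\int\Big\{\big(\ell_a,(M_a\ve)\cdot\ell_\lambda\big)+\tau_{ab}(\ell_a,\ell_b,c)\Big\},
\end{equation}
with constant matrices $M_a$ and invariant trilinear forms $\tau_{ab}$. The terms $\ell_a\ell_M$ in $\cB Z_2$ require $\ve\gamma_MM_a\ve=0$. Exactness then gives $M_a\ve=m_{ab}I_b\ve$. The terms $\ell_\lambda\ell_\lambda$ require
\begin{equation}
m_{ab}\big((I_a\ve)\cdot\ell_\lambda,(I_b\ve)\cdot\ell_\lambda\big)=0 .
\end{equation}
Since $\ell_\lambda$ is odd, $m$ must be symmetric. The first term of $Z_2$ is then exact by Eq.~\eqref{quad}, and we subtract it. The variation of the remainder contains $\tau_{ab}(\ell_a,\ell_b,k_MA_M)$, which nothing can cancel. So the remainder vanishes, and Lemma~\ref{lem} is proved.

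\subsection{Proof of Finiteness}

We renormalize the boundary theory according to (B), and fix the initial condition \eqref{init} by induction. Suppose that $\Gamma$ is finite and $\cS(\Gamma)=0$ below order $\hbar^p$.

By (L), the divergence at order $\hbar^p$ lies in $\cC^0$. It vanishes at $j=\eta=0$ because $\Gamma_0$ is finite. It therefore lies in $\cI^0$, and we absorb it in Eq.~\eqref{init}. By (L) and (B) again, we now have
\begin{equation}
\cS(\Gamma)=\hbar^p\Delta+O(\hbar^{p+1}),\qquad\Delta\in\cI^1 .
\end{equation}
The identity $\cS_\Gamma\cS(\Gamma)=0$ gives $\cB\Delta=0$. By Lemma~\ref{lem}, $\Delta=\cB Z$ with $Z\in\cI^0$. The finite counterterm $-\hbar^pZ$ restores the ST identity at order $\hbar^p$, and it is again of the form \eqref{init}. This completes the induction. No counterterm for the $O_r$ or for their products was needed, so (i) follows.

Let $\mathcal{W}$ generate the connected correlation functions. When the boundary sources and the antifields vanish, the ST identity reads
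\begin{equation}
s_{\rm src}\mathcal{W}=0,\qquad s_{\rm src}=\sum_r\int d^4x\,\Big(j_r\frac{\delta}{\delta\eta_r}+k_\mu\partial_\mu\eta_r\frac{\delta}{\delta j_r}\Big).
\end{equation}
At $\eta=0$ this says $\langle s(O_1\cdots O_m)\rangle=0$. For gauge invariant operators $sO_r=QO_r$, and the term linear in $\ve$ gives (ii).

To prove (iii), extend the insertion $\Xi_0$ of Eq.~\eqref{RG0} to the flowed theory, and consider
\begin{equation}
\mathcal{R}=(\mu\partial_\mu+\beta_l\partial_{g_l})\Gamma-\cS_\Gamma(\Xi_0\cdot\Gamma).
\end{equation}
By the action principle this is a local insertion. It satisfies $\cS_\Gamma\mathcal{R}=0$, and it vanishes at $j=\eta=0$. Its lowest order term is thus a cocycle in $\cI^0$, which equals $\cB\Xi_1$ by Lemma~\ref{lem}. Replacing $\Xi_0$ by $\Xi_0+\Xi_1$ raises the order of $\mathcal{R}$. By iteration we obtain an insertion $\Xi$ for which $\mathcal{R}=0$. In terms of $\mathcal{W}$,
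\begin{equation}
(\mu\partial_\mu+\beta_l\partial_{g_l})\mathcal{W}=s_{\rm src}(\Xi\cdot\mathcal{W}).
\end{equation}
For gauge invariant $O_r$ and $\ve=0$, the functional $\cJ$ does not depend on $\eta$. The right-hand side then vanishes, and we obtain Eq.~\eqref{RG}.

It remains to compare different initial conditions. At each order the admissible counterterms form an affine space, once the lower orders are given. Any two solutions of the induction can therefore be joined, order by order, by a family of solutions polynomial in a parameter $u$. The derivative $\partial_u\Gamma$ is an invariant local insertion which vanishes at $j=\eta=0$. The argument just given yields $\partial_u\mathcal{W}=s_{\rm src}(\Xi'\cdot\mathcal{W})$, which vanishes for gauge invariant operators at $\ve=0$. This completes the proof of Theorem~\ref{th2}.

The result takes a familiar form if the regularization preserves the ST identity. Each divergence is then a cocycle. By (B) and Lemma~\ref{lem}, it is a change of the couplings plus a term $\cB\Xi$. The latter amounts to a change of integration variables and of the gauge fixing. In that case the flow can simply be started from the bare fields. Appendix~\ref{a:one} confirms at one loop that this cancels the divergence of the flowed gaugino.

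\subsection{Relation among Flowed Densities}

As an application, take the gauge invariant spinors $\frac12(F_{MN},\gamma_{MN}\lambda)$ and $(H_a,I_a\lambda)$. Their $Q$ variations are matrices acting on $\ve$. The traces of these matrices are, respectively,
\begin{gather}
(d-1)(\lambda,\psi)+(d-2)(F_{MN},F_{MN}),\nonumber\\
(d-3)(\lambda,\psi)-2(d-2)(H_a,H_a).
\end{gather}
By statement (ii), at every $t>0$ and to all orders,
\begin{equation}
\frac{\langle(F_{MN},F_{MN})\rangle}{d-1}=-\frac{\langle(\lambda,\psi)\rangle}{d-2}=-\frac{2\langle(H_a,H_a)\rangle}{d-3}.\label{dens}
\end{equation}
The three densities thus define the same gradient flow coupling.

\section{Obstruction for Sixteen Supercharges}\label{s:nogo}

The $\cN=4$ theory is an $\cN=2$ theory with an adjoint hypermultiplet, so Theorem~\ref{th2} applies to it with eight supercharges. We now ask whether a flow of all its physical fields can preserve sixteen. We take $d=10$ and drop $H_a$, so that $QA_M=\ve\gamma_M\lambda$ and $Q\lambda=-\bF\ve$. By dimension counting, a gauge covariant polynomial flow which reduces to the Yang-Mills flow at $\lambda=0$ has
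\begin{equation}
X'A_M=D_NF_{NM}+K_M(\lambda,\lambda),\label{Xp}
\end{equation}
where $K_M$ is a constant bilinear map. We allow $X'\lambda$ to be any covariant polynomial of dimension $7/2$. Neither rotation symmetry nor R-symmetry is assumed.

\begin{theorem}\label{th3}
No such flow satisfies $[X',Q]=G_{\omega'}$ for all $\ve$, with $\omega'$ a local polynomial.
\end{theorem}

Suppose that one does. We may take $\omega'$ homogeneous of dimension three. Eq.~\eqref{Q2l} without its last term gives $Q^2=T+T'$, where
\begin{equation}
T'A_M=0,\qquad T'\lambda=N_\ve\psi,\qquad N_\ve\psi=\ve\,(\ve\cdot\psi)-\tfrac12k_M\bg_M\psi .
\end{equation}
Now $[X',Q^2]=G_{Q\omega'}$, and $[X',T]A_M=-D_M(k_NX'A_N)$. Hence $[X',T']A_M$ is a gauge transformation. At $A=0$ its parameter must be a bilinear $w(\lambda,\lambda)$ without derivatives, so that
\begin{equation}
-K_M(N_\ve\gamma_\nu\partial_\nu\lambda,\lambda)=w(\partial_M\lambda,\lambda).
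\end{equation}
Compare the coefficients of $\partial_\nu\lambda$ for some $\nu\ne M$. Since $\gamma_\nu$ is invertible, $K_M(N_\ve\,\cdot\,,\cdot)=0$ for all $\ve$. By polarization we may replace $\ve^\alpha\ve^\beta$ by $(\bg_1)^{\alpha\beta}$. This turns $N_\ve$ into the invertible matrix $(3-d)\bg_1$. Therefore $K_M=0$.

With $K_M=0$, Eq.~\eqref{QDF} turns the condition on $A_M$ into
\begin{equation}
\ve\gamma_M(X'\lambda-D_ND_N\lambda)+2[F_{NM},a_N]=D_M(\omega'-\omega).
\end{equation}
We contract with $k_M$ and use $k_M\gamma_M\ve=0$:
\begin{equation}
2k_M[F_{NM},a_N]=k_MD_M(\omega'-\omega).
\end{equation}
By its dimension, $\omega'-\omega$ is linear in $\lambda$. If it were nonzero, the right-hand side would contain a derivative of $\lambda$, which the left-hand side does not. Both sides must therefore vanish. But at a point where only $F_{12}$ is nonzero, the left-hand side is $2[F_{12},\ve(k_2\gamma_1-k_1\gamma_2)\lambda]$. This is nonzero for suitable fields whenever $k_1^2+k_2^2\neq0$. The contradiction proves Theorem~\ref{th3}.

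The same argument applies to $d=4$ and $d=6$ without auxiliary fields. It shows that $H_a$ cannot be omitted from the flow of Theorem~\ref{th1}.

\section{Summary and Discussion}\label{s:sum}

We obtained a gradient flow, Eqs.~\eqref{fA}--\eqref{fH}, which commutes with the four supercharges of the $\cN=1$ vector multiplet and with the eight of the $\cN=2$ multiplet. In both cases the flowed multiplet is finite to all orders, and its gauge invariant correlation functions are fixed by the couplings of the boundary theory. This answers the question left open in Ref.~\cite{KO}. The reason is the exact sequence \eqref{seq}: it ties every boundary term to the renormalization of the ghost, which is fixed by the gauge algebra. For sixteen supercharges we found an obstruction.

Our results have three limitations. First, they are perturbative. For constant $H_a$ and vanishing $A_M$ and $\lambda$, Eq.~\eqref{fH} with $d=6$ is Nahm's equation, whose solutions can have poles. We therefore make no claim about global existence of the $\cN=2$ flow. Second, we did not flow the matter multiplets, so the coupled flow of Ref.~\cite{KMU} is not covered. Third, Theorem~\ref{th3} does not exclude $\cN=4$ flows with additional fields or with modified transformation laws at positive flow time.

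It would be interesting to use these flows to construct the supercurrent multiplet, and to use Eq.~\eqref{dens} as a condition for the restoration of supersymmetry on the lattice.

\appendix

\section{Notation}\label{a:not}

The spinor space $\bS$ has dimension $2d-4$. The matrices $\gamma_M:\bS\to\bS^*$ and $\bg_M:\bS^*\to\bS$ are symmetric, and
\begin{equation}
\bg_M\gamma_N+\bg_N\gamma_M=2\delta_{MN},\qquad\gamma_{MN}=\tfrac12(\bg_M\gamma_N-\bg_N\gamma_M).
\end{equation}
We write $u\cdot\psi=u^\alpha\psi_\alpha$. For $d=4,6,10$, products of three distinct $\gamma$'s are antisymmetric, and
\begin{equation}
(\gamma_M)_{(\alpha\beta}(\gamma_M)_{\gamma)\delta}=0 .\label{cyc}
\end{equation}

For $d=4$, $\bS$ is the Dirac spinor space and $I_1$ is $i$ times the chirality matrix. For $d=6$, $\bS=\mathbb{C}^4\otimes\mathbb{C}^2$. There $\gamma_M$ is the tensor product of an antisymmetric $4\times4$ matrix with the antisymmetric $2\times2$ matrix, and $I_a$ is $-i$ times the $a$-th Pauli matrix on $\mathbb{C}^2$. In both cases $I_aI_b=-\delta_{ab}+\epsilon_{abc}I_c$, the $I_a$ commute with $\gamma_{MN}$, and $\gamma_MI_a$ is antisymmetric. It follows that
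\begin{equation}
(I_a\ve)\gamma_M\ve=0,\qquad(I_a\ve)\gamma_M(I_b\ve)=\delta_{ab}k_M .\label{orth}
\end{equation}

With $I_0=1$, the Fierz identity for commuting $u,v\in\bS$ and $\psi\in\bS^*$ is
\begin{equation}
\bg_M\psi\,(u\gamma_Mv)=\sum_{A=0}^{d-3}\Big\{I_Au\,\big((I_Av)\cdot\psi\big)+I_Av\,\big((I_Au)\cdot\psi\big)\Big\}.\label{fierz}
\end{equation}
To check it, view both sides as operators on $u\otimes v$. The left-hand side is $2d-4$ times the projector onto the vector representation formed by the $\bg_M$. For $d=4$, $\sum_AI_A\otimes I_A$ is twice the projector onto opposite chiralities. For $d=6$, it is four times the projector onto the singlet in $\mathbb{C}^2\otimes\mathbb{C}^2$. Adding the term with $u$ and $v$ exchanged gives the left-hand side in each case.

\section{Exactness of Sequence \eqref{seq}}\label{a:seq}

This sequence is the free resolution which describes the vector multiplet in the pure spinor formalism \cite{EHSW}. We include a short proof. It is a complex by Eqs.~\eqref{cyc} and \eqref{orth}. Number its maps $f_1,f_2,f_3$ from the right.

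The criterion of Buchsbaum and Eisenbud \cite{BE} states that a finite complex of free modules over a polynomial ring is a resolution if two conditions hold. The generic ranks of adjacent maps must add up to the rank of the module between them. The locus where the rank of $f_j$ drops must have codimension at least $j$.

Suppose $k\ne0$. Then $f_1$ has rank one, and $f_3$ is injective by Eq.~\eqref{orth}. The identity
\begin{equation}
\ve\gamma_M\gamma_{PR}\ve\;y_Pv_R=y_M\,(k_Nv_N)-v_M\,(k_Ny_N)
\end{equation}
shows that the image of $f_2$ is the whole kernel of $f_1$. The ranks are therefore $1$, $d-1$ and $d-3$, which add up as required. They can drop only where $k=0$.

For $d=6$, $\ve$ is a $4\times2$ matrix, and the $k_M$ span its $2\times2$ minors. Their common zero set has codimension three. For $d=4$, $k=0$ means that one of the two chiral halves of $\ve$ vanishes, which has codimension two. In this case $f_3$ drops rank only at $\ve=0$, which has codimension four. The criterion is satisfied in both cases.

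\section{One-Loop Check}\label{a:one}

We consider the pure theory in the Feynman gauge and start the flow from the bare fields. Define $C$ by $[T^i,[T^i,\cdot\,]]=-C$ for an orthonormal basis $T^i$, and let $L$ be the ultraviolet divergent part of $g^2C\int d^4p/((2\pi)^4p^4)$.

The standard one-loop results are $g_0^{-2}=g^{-2}(1+\frac{10-d}{2}L)$ and a factor $1+\frac{d-2}2L$ in the gaugino kinetic term. Their product is $1+4L$, so the bare gaugino is $1-2L$ times the renormalized one. The flow vertices must therefore supply a factor $1+2L$.

Expand about a constant gaugino $\lambda_0$, with fluctuations $v_M,u,h_a$. The free propagators of these fields are $g^2\delta_{MN}/p^2$, $-ig^2\bg_\mu p_\mu/p^2$ and $-g^2\delta_{ab}$. To first order in $\lambda_0$,
\begin{align}
(\partial_t-\partial^2)v_M&=(\gamma_M)_{\alpha\beta}[\lambda_0^\alpha,u^\beta],\nonumber\\
(\partial_t-\partial^2)u&=[\partial_Mv_N\gamma_{MN}-h_aI_a,\lambda_0],\nonumber\\
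(\partial_t-\partial^2)h_a&=[(I_a\lambda_0)^\alpha,(\gamma_\mu\partial_\mu u)_\alpha].
\end{align}
The boundary vertex adds $-(\gamma_\mu\partial_\mu)^{-1}\gamma_M[v_M,\lambda_0]$ to $u$ at $t=0$. The mean of the flowed gaugino changes by
\begin{equation}
\int dt\,\Big\langle[v_M,[v_M,\lambda_0]]+2[v_\mu,\partial_\mu u]+[\partial_Mv_N\gamma_{MN}-h_aI_a,u]\Big\rangle .
\end{equation}
The time integrals are $\int dt\,e^{-2tp^2}=1/(2p^2)$ and $\int dt\,t\,e^{-2tp^2}=1/(4p^4)$. In units of $L\lambda_0$ the contributions are as follows.
\begin{center}
\begin{tabular}{lc}
\hline
term quadratic in $v_M$ & $-d/2$\\
boundary vertex & $(d+1)/2$\\
$u$ generated by $v$ & $(d-1)/4$\\
$v$ generated by $u$ & $(d+1)/4$\\
$u$ generated by $h$ & $-(d-3)/4$\\
$h$ generated by $u$ & $-(d-3)/4$\\
\hline
\end{tabular}
\end{center}
Their sum is $2$ for both $d=4$ and $d=6$, as required. For $d=4$ this agrees with the one-loop finiteness reported in Ref.~\cite{KUtalk}.

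\end{document}
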